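\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oin}{\Omega_{\rm in}}
\newcommand{\Oout}{\Omega_{\rm out}}

\begin{document}
\title[The strict Faber-Krahn type inequality via a logarithmic estimate]
{A short proof of the strict Faber-Krahn type inequality via a logarithmic estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq2$ and $\frac{2d+2}{d+2}<p<\infty$, Anoop and Ashok Kumar showed that
a polarization strictly lowers the first eigenvalue of the $p$-Laplace operator
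with mixed boundary conditions, unless it fixes or reflects the domain. We give
a short proof, valid for $p>\frac32$. It replaces the strong comparison
principle of Damascelli and Sciunzi by an almost everywhere alternative, which
we obtain from three test functions. A separate two-point argument extends the
theorem to every $p>1$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The inequality conjectured by Rayleigh and proved by Faber and Krahn says that
Schwarz symmetrization does not raise the first Dirichlet eigenvalue of a
domain. The same is true of a much simpler rearrangement, the polarization,
which goes back to Wolontis, Ahlfors, and Baernstein and Taylor; see \cite{BS}
for its theory and history. Since polarization preserves the Dirichlet integral
exactly, the inequality itself is easy, and the difficulty lies in the case of
equality. We begin with the definition. Throughout, $d\geq2$, $H\subset\R^d$ is
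an open affine halfspace, and $\sigma$ is the reflection in $\partial H$.

\begin{definition}[Polarization]
For a set $\Omega\subseteq\R^d$, and for a real function $u$ on a
$\sigma$-invariant set, put
\[
P_H(\Omega)=\big[(\Omega\cup\sigma(\Omega))\cap H\big]\cup
\big[\Omega\cap\sigma(\Omega)\big],\qquad
P_H(u)=\begin{cases}\max\{u,u\circ\sigma\}&\text{in }H,\\
\min\{u,u\circ\sigma\}&\text{outside }H.\end{cases}
\]
\end{definition}

We work with the domains considered by Anoop and Ashok Kumar \cite{AK}:
\begin{enumerate}[label={$\bf(A_0)$}]
\item\label{hyp} $\Omega=\Oout\setminus\overline{\Oin}$ is a bounded Lipschitz
domain, where $\Oin\subset\subset\Oout$ is a finite, possibly empty, union of
simply connected domains with pairwise disjoint closures.
\end{enumerate}
Suppose that one of $\Oin$, $\Oout$ is $\sigma$-invariant, and let $\Gamma_N$ be
its boundary. For $G=\Omega$ or $G=P_H(\Omega)$, and $1<p<\infty$, consider the
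eigenvalue problem
\[
-\Delta_pu=\gamma|u|^{p-2}u\ \text{ in }G,\qquad
u=0\ \text{ on }\Gamma_D:=\partial G\setminus\Gamma_N,\qquad
\frac{\partial u}{\partial n}=0\ \text{ on }\Gamma_N,
\]
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$. Let $W(G)$ be the closure
in $W^{1,p}(G)$ of the Lipschitz functions whose support does not meet
$\Gamma_D$. The first eigenvalue is
\begin{equation}\label{rayleigh}
\gamma_1(G)=\inf\Big\{\int_G|\nabla u|^p:\ u\in W(G),\ \int_G|u|^p=1\Big\}.
\end{equation}
It is denoted by $\nu_1(G)$ when $\Gamma_N=\partial\Oin$, and by $\tau_1(G)$ when
$\Gamma_N=\partial\Oout$. For $\Oin=\emptyset$, $\nu_1$ is the first Dirichlet
eigenvalue. Our aim is a short proof of the following theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$, and let $\Omega$ satisfy \ref{hyp}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\sigma(\Oin)=\Oin$, then $\nu_1(P_H(\Omega))\leq\nu_1(\Omega)$.
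\item If $\Oin\neq\emptyset$ and $\sigma(\Oout)=\Oout$, then
$\tau_1(P_H(\Omega))\leq\tau_1(\Omega)$.
\item For $p>\frac32$, equality in {\rm(i)} or {\rm(ii)} forces
$P_H(\Omega)=\Omega$ or $P_H(\Omega)=\sigma(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.3]{AK}, where (iii) is stated for
$p>\frac{2d+2}{d+2}$, because $\frac{2d+2}{d+2}\geq\frac32$. The condition
$\sigma(\Oin)\subset\subset\Oout$ imposed there follows from either symmetry
assumption.
\end{remark}

As in \cite{AK}, we polarize a first eigenfunction $u$ and compare $u$ with
$v=P_H(u)$ on the connected set $P_H(\Omega)\cap H$. The obstacle is the critical
set of $v$, where the equation degenerates. In \cite{AK} it is overcome by
quoting the strong comparison principle of Damascelli and Sciunzi
\cite{DS2,Sci}. That principle rests on estimates of $\nabla^2v$ and
$1/|\nabla v|$ against Riesz kernels \cite{DS1}, a weighted Sobolev inequality,
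and a weak Harnack inequality proved by Moser iteration. Le \cite{Le} recently
extended the principle to $p>\frac32$, by adding a Morrey estimate and a trace
inequality of Adams. Thus the range in (iii) can also be reached by combining
\cite{AK} and \cite{Le}.

Our observation is that the theorem needs much less: it suffices to know that
$u=v$ \emph{almost everywhere} or $u<v$ \emph{almost everywhere}. This follows
from one logarithmic estimate, once $|\nabla v|^{-|p-2|}$ is known to be locally
integrable. We prove both facts in full, with no Riesz kernels, weighted Sobolev
inequality or iteration. Moreover, $u$ enters only as a subsolution in
$W^{1,p}$. Hence the boundary regularity of $u$ and the construction of a ball
at the edge of the contact set, both needed in \cite{AK}, are also avoided.

The individual estimates have known sources. Lemma~\ref{weight} is the simplest
case of an estimate of \cite{DS1}, and we use the same kind of test functions;
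see also \cite[Section~3]{Le}. The logarithmic test function in
Lemma~\ref{ae} is that of Moser \cite{Mos}, and we conclude from it as Brezis
and Ponce \cite{BP} do for Schr\"odinger operators.

\subsection*{The remaining exponents}
For $p\leq\frac32$ the weight $|\nabla v|^{p-2}$ need not be locally integrable,
and the strong comparison principle in this range is listed as open in
\cite{Le}. We prove it for pairs of solutions by a pointwise argument, and
obtain the following supplement.

\begin{theorem}\label{allp}
Part {\rm(iii)} of Theorem~\ref{main} holds for every $1<p<\infty$.
\end{theorem}

Section~\ref{prelim} contains two elementary properties of polarization and the
classical regularity facts that we quote. The proof of Theorem~\ref{main} is
completed in Section~\ref{FK}. Section~\ref{small} proves Theorem~\ref{allp} and
is not needed for Theorem~\ref{main}. We close with a few remarks in
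Section~\ref{remarks}.

\section{Preliminaries}\label{prelim}

\subsection{Polarization of sets}
The facts in this subsection and the next are known (see \cite{AK,BS}); we
include short proofs.

\begin{proposition}\label{sets}
Let $\Omega$ be a domain, and let
$D=P_H(\Omega)\cap H=(\Omega\cup\sigma(\Omega))\cap H$. Then $D$ is a domain. If
$D\subseteq\Omega$, then $P_H(\Omega)=\Omega$; if $D\subseteq\sigma(\Omega)$,
then $P_H(\Omega)=\sigma(\Omega)$.
\end{proposition}

\begin{proof}
The map that equals the identity on $H$ and $\sigma$ elsewhere is continuous, so
the image $D\cup(\Omega\cap\partial H)$ of $\Omega$ is connected. Each point of
$\Omega\cap\partial H$ is the centre of a ball $B\subseteq\Omega$, and $B\cap H$
is connected. Hence a locally constant function on $D$ extends to a locally
constant function on this image, and so is constant.

If $D\subseteq\Omega$, then $\sigma(\Omega)\cap H\subseteq\Omega$, and by
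reflection $\Omega\setminus H\subseteq\sigma(\Omega)$. So $P_H(\Omega)$ and
$\Omega$ agree both in $H$ and outside $H$. The last assertion follows since
$P_H(\sigma(\Omega))=P_H(\Omega)$.
\end{proof}

\subsection{Polarization of functions}
To treat the two cases of Theorem~\ref{main} together, put
\[
E=\R^d\setminus\overline{\Oin}\ \text{ in case (i)},\qquad
E=\Oout\ \text{ in case (ii)}.
\]
Then $E$ is open, $\sigma(E)=E$ and $\partial E=\Gamma_N$. For $G=\Omega$ or
$G=P_H(\Omega)$, we have $G\subseteq E$, the set $E\setminus G$ is closed in
$\R^d$, and it meets $\overline G$ exactly in $\Gamma_D$. We always extend
functions on $G$ by zero to $E$. Then $W(G)$ becomes the closure in $W^{1,p}(E)$
of
\[
L(G)=\{\varphi\text{ Lipschitz on }E:\ \varphi=0
\text{ in a neighbourhood of }E\setminus G\}.
\]
By reflexivity, $W(G)$ contains the $L^p$-limit of any sequence in $L(G)$ that
is bounded in $W^{1,p}(E)$. In particular, if $u\in W(G)$ and
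$0\leq\psi\in C_c^\infty(E)$, then $|u|$ and $(u-\psi)^+$ lie in $W(G)$, since
both operations preserve $L(G)$.

\begin{proposition}\label{functions}
If $0\leq u\in W(\Omega)$, then $P_H(u)\in W(P_H(\Omega))$,
$\|P_H(u)\|_p=\|u\|_p$ and $\|\nabla P_H(u)\|_p=\|\nabla u\|_p$.
\end{proposition}

\begin{proof}
For almost every pair $\{x,\sigma(x)\}$ in $E$, polarization either keeps or
exchanges the two values of $u$, and likewise those of $|\nabla u|$. So the
norms are preserved whenever $P_H(u)\in W^{1,p}(E)$.

Let $0\leq\varphi\in L(\Omega)$, and extend it to a Lipschitz function on
$\R^d$. The two formulas for $P_H(\varphi)$ agree on $\partial H$, so
$P_H(\varphi)$ is Lipschitz. Let $x\in E\setminus P_H(\Omega)$. If
$x\in\overline H$, both $\varphi$ and $\varphi\circ\sigma$ vanish near $x$;
otherwise at least one of them does. Thus $P_H(\varphi)\in L(P_H(\Omega))$.
Finally, if $\varphi_j\in L(\Omega)$ tend to $u$ in $W^{1,p}(E)$, then
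$P_H(\varphi_j^+)$ is bounded in $W^{1,p}(E)$ and tends to $P_H(u)$ in $L^p(E)$.
\end{proof}

\subsection{Regularity results}
For $\lambda>0$, consider the equation
\begin{equation}\label{eq}
-\Delta_pv=\lambda v^{p-1}.
\end{equation}
We quote the local boundedness \cite{Ser}, the $C^1$-regularity \cite{DiB,Tol}
and the positivity \cite{Vaz} of its solutions. Smoothness off the critical set
comes from the uniformly elliptic theory \cite{GT}.

\begin{proposition}\label{reg}
Let $1<p<\infty$, and let $0\leq v\in W^{1,p}_{\rm loc}(G)$ be a non-zero weak
solution of \eqref{eq} in a domain $G$. Then $v\in C^1(G)$, $v>0$ in $G$, and
$v$ is smooth in $\{\nabla v\neq0\}$.
\end{proposition}

Write $V(\xi)=|\xi|^{p-2}\xi$. For $\xi\neq0$, its derivative
$A(\xi)=|\xi|^{p-2}\big(I+(p-2)|\xi|^{-2}\xi\otimes\xi\big)$ is symmetric, with
eigenvalues $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. We also recall the elementary
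inequalities \cite[Lemma~2.1]{Dam}
\begin{equation}\label{vector}
(V(\xi)-V(\zeta))\cdot(\xi-\zeta)\geq c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,
\qquad
|V(\xi)-V(\zeta)|\leq C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{equation}
Here and below, $c$ and $C$ are positive constants that do not depend on the
small parameters $\delta$ and $\varepsilon$.

\section{The strict Faber-Krahn type inequality}\label{FK}

The proof of Theorem~\ref{main} uses two lemmas. In both, $p>\frac32$ and $v$ is
a positive solution of \eqref{eq} in a domain $G$.

\begin{lemma}\label{weight}
The function $|\nabla v|^{-|p-2|}$ is locally integrable in $G$.
\end{lemma}

\begin{proof}
We may assume that $p\neq2$. Put $g=|\nabla v|$, $s=|p-2|$ and $\beta=s+2-p$.
Since $p>\frac32$, we have $s<p-1$ and $0\leq\beta<1$. Fix
$0\leq\eta\in C_c^\infty(G)$ and $\delta>0$.

In $\{g>0\}$, the derivative $v_i=\partial_iv$ satisfies
$-{\rm div}(A(\nabla v)\nabla v_i)=(p-1)\lambda v^{p-2}v_i$. Test this equation
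with $\eta^2\,{\rm sign}(v_i)\,(|v_i|^{1-\beta}-\delta^{1-\beta})^+$, which is
Lipschitz and has compact support in $\{g>0\}$. We get
\[
I_\delta:=\int_{\{|v_i|>\delta\}}g^{p-2}|v_i|^{-\beta}|\nabla v_i|^2\eta^2
\leq C+C\int_{\{|v_i|>\delta\}}g^{p-2}|v_i|^{1-\beta}|\nabla v_i|\,\eta|\nabla\eta|
\leq C+CI_\delta^{1/2},
\]
by the Cauchy-Schwarz inequality, because
$g^{p-2}|v_i|^{2-\beta}\leq g^{p-\beta}$ is locally bounded. Thus
$I_\delta\leq C$. Now $|v_i|^{-\beta}\geq g^{-\beta}$, and $\nabla v_i=0$ a.e.\
in $\{g>0,\ v_i=0\}$. Letting $\delta\to0$ and summing over $i$, we find
\[
M:=\int_{\{g>0\}}g^{p-2-\beta}|\nabla^2v|^2\eta^2<\infty.
\]

Next, $g_\delta=\max\{g,\delta\}$ is locally Lipschitz in $G$, being constant
near $\{g=0\}$. Test \eqref{eq} with $\eta^2g_\delta^{-s}$. On the support of
$\eta$ we have $\lambda v^{p-1}\geq c$ and
$g^{p-1}g_\delta^{-s}\leq g^{p-1-s}\leq C$. Therefore
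\[
J_\delta:=\int\eta^2g_\delta^{-s}
\leq C+C\int_{\{g>\delta\}}g^{p-2-s}|\nabla^2v|\,\eta^2
\leq C+CM^{1/2}J_\delta^{1/2},
\]
where we used $2(p-2-s)=(p-2-\beta)-s$. So $J_\delta\leq C$, and monotone
convergence gives $\int\eta^2g^{-s}<\infty$. In particular, $g>0$ a.e.
\end{proof}

\begin{lemma}\label{ae}
Let $u\in W^{1,p}_{\rm loc}(G)$ satisfy $0\leq u\leq v$ and
$-\Delta_pu\leq\lambda u^{p-1}$ weakly in $G$. Then either $u=v$ a.e.\ in $G$,
or $u<v$ a.e.\ in $G$.
\end{lemma}

\begin{proof}
Put $w=v-u$ and $\rho=(|\nabla u|+|\nabla v|)^{p-2}$. Both $\rho$ and $1/\rho$
are locally integrable: one of them is at most $|\nabla v|^{-|p-2|}$, and the
other is $(|\nabla u|+|\nabla v|)^{|p-2|}$, with $|p-2|<p$.

Let $z_\varepsilon=\log(1+w/\varepsilon)$ and $0\leq\eta\in C_c^\infty(G)$. Test
the inequality $-{\rm div}(V(\nabla v)-V(\nabla u))\geq0$ with
$\eta^2/(w+\varepsilon)$. By \eqref{vector},
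\[
\int\rho|\nabla z_\varepsilon|^2\eta^2
\leq C\int\rho|\nabla z_\varepsilon|\,\eta|\nabla\eta|<\infty,
\qquad\text{and hence}\qquad
\int\rho|\nabla z_\varepsilon|^2\eta^2\leq C\int\rho|\nabla\eta|^2.
\]
So for each ball $B\subset\subset G$,
\[
\int_B|\nabla z_\varepsilon|\leq
\Big(\int_B\rho|\nabla z_\varepsilon|^2\Big)^{1/2}
\Big(\int_B\frac1\rho\Big)^{1/2}\leq C.
\]
Suppose that $B\cap\{w=0\}$ has positive measure. Every $z_\varepsilon$ vanishes
on this set, so the Poincar\'e inequality in $W^{1,1}(B)$ gives
$\int_Bz_\varepsilon\leq C$. As $\varepsilon\downarrow0$, we have
$z_\varepsilon\uparrow\infty$ on $\{w>0\}$, and therefore $w=0$ a.e.\ in $B$.
Thus in each such ball either $w=0$ a.e.\ or $w>0$ a.e. Since $G$ is connected,
the same alternative holds in all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda=\gamma_1(\Omega)$. By the Rellich theorem, \eqref{rayleigh} has a
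minimizer $0\leq u\in W(\Omega)$. We have $\lambda>0$, since a non-zero constant
does not have zero trace on $\Gamma_D\neq\emptyset$.

\smallskip\noindent
(i), (ii) By Proposition~\ref{functions}, $v=P_H(u)$ is admissible in
\eqref{rayleigh} for $P_H(\Omega)$, and $\int|\nabla v|^p=\lambda$. Hence
$\gamma_1(P_H(\Omega))\leq\lambda$.

\smallskip\noindent
(iii) If equality holds, then $v$ is a minimizer, so it solves \eqref{eq} in the
domain $D=P_H(\Omega)\cap H$. It is non-zero in $D$, since $v\geq v\circ\sigma$
in $E\cap H$. By Proposition~\ref{reg}, $v>0$ in $D$.

The function $u$, extended by zero, is a subsolution in all of $E$. Indeed, for
$0\leq\psi\in C_c^\infty(E)$ and $t\geq0$ we have $(u-t\psi)^+\in W(\Omega)$, so
\[
\int_E|\nabla(u-t\psi)|^p\geq\int_E|\nabla(u-t\psi)^+|^p
\geq\lambda\int_E\big((u-t\psi)^+\big)^p,
\]
with equality at $t=0$. Differentiating the two outer terms at $t=0$ gives
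$\int_EV(\nabla u)\cdot\nabla\psi\leq\lambda\int_Eu^{p-1}\psi$. As $u\leq v$ in
$D$, Lemma~\ref{ae} yields
\begin{equation}\label{alternative}
u=v\ \text{ a.e.\ in }D\qquad\text{or}\qquad u<v\ \text{ a.e.\ in }D.
\end{equation}
In the first case $u>0$ a.e.\ in $D$, so the open set
$D\setminus\overline\Omega$ is empty. A Lipschitz domain is the interior of its
closure, and hence $D\subseteq\Omega$. In the second case $u\circ\sigma=v>0$
a.e.\ in $D$, and in the same way $D\subseteq\sigma(\Omega)$.
Proposition~\ref{sets} completes the proof.
\end{proof}

\section{The remaining exponents via a two-point maximum principle}\label{small}

In this section we obtain \eqref{alternative} for every $p>1$, without
Lemmas~\ref{weight} and~\ref{ae}. We maximize a penalized slope between the
graphs of $u$ and $v$, over segments lying in the closure of $\{u<v\}$. The best
segment turns out to have non-critical endpoints, where the equation holds
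classically. Doubling the variables, and moving the two points at different
speeds, are familiar devices from concavity maximum principles \cite{Kor,Ken}
and viscosity solutions \cite{IL}. Comparison over a distance that varies with
the point goes back to Caffarelli \cite{Caf}.

\begin{proposition}\label{scp}
Let $1<p<\infty$, and let $u\leq v$ be positive solutions of \eqref{eq} in a
domain $G$. Then either $u\equiv v$ or $u<v$ in $G$.
\end{proposition}

\begin{proof}
Write $f(t)=\lambda t^{p-1}$ and $U=\{u<v\}$. Suppose that
$\emptyset\neq U\neq G$, so that $G\cap\partial U\neq\emptyset$.

\smallskip\noindent\textbf{Step 1: the boundary of $U$.}
At $z\in G\cap\partial U$ the function $w=v-u\geq0$ vanishes, so
$\nabla u(z)=\nabla v(z)$. If this vector were non-zero, then near $z$ the
matrix $\widetilde A=\int_0^1A(\nabla u+t\nabla w)\,dt$ would be $C^1$ and
positive definite, with $-{\rm div}(\widetilde A\nabla w)=f(v)-f(u)\geq-Cw$. The
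linear strong maximum principle would give $w=0$ near $z$, which is false. Hence
\begin{equation}\label{critical}
u=v\quad\text{and}\quad\nabla u=\nabla v=0\qquad\text{on }G\cap\partial U.
\end{equation}

Choose an open ball $B\subseteq U$ whose boundary contains a point of
$G\cap\partial U$. After a translation and a dilation, which only changes
$\lambda$, this point is $0$ and $\overline B_2(0)\subset G$. We claim that
\begin{equation}\label{below}
v(y)<v(0)=u(0)\quad\text{for some points $y\in B$ arbitrarily close to }0.
\end{equation}
Otherwise $v\geq v(0)$ in a small ball $B_t(x_0)\subseteq B$ with $|x_0|=t$. Let
$p'=p/(p-1)$. The function $h(x)=v(0)+\mu(t^{p'}-|x-x_0|^{p'})$ satisfies
$-\Delta_ph=d(\mu p')^{p-1}\leq-\Delta_pv$ in this ball if $\mu>0$ is small.
Testing with $(h-v)^+$ gives $v\geq h$ there. As $v(0)=h(0)$, this contradicts
$\nabla v(0)=0$.

\smallskip\noindent\textbf{Step 2: a maximal slope.}
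Let $K=\overline U\cap\overline B_2(0)$. Call $(x,y)$ admissible if $x\neq y$
and the segment $[x,y]$ lies in $K$. Fix an integer $k>\max\{2,6/(p-1)\}$, and
put $\chi(t)=(t^+)^k$. For $0<\varepsilon<\frac18$, define on admissible pairs
\[
r=|x-y|,\qquad q=\frac{u(x)-v(y)}{r},\qquad
\ell=\frac r\varepsilon+|x|^2-1,\qquad Q=q-\chi(\ell).
\]
Since $u\leq v$, we have $q\leq\max_{[x,y]}|\nabla v|\leq C$. Moreover, along any
sequence of admissible pairs,
\begin{equation}\label{short}
q>0\ \text{ and }\ r\to0\qquad\text{imply}\qquad
q\leq\max_{[x,y]}|\nabla v|\to0.
\end{equation}
Indeed, each limit point $z\in K$ of the points $x$ satisfies $u(z)\geq v(z)$,
so \eqref{critical} applies at $z$.

By \eqref{below}, $\delta:=\sup Q>0$. By \eqref{short}, $r$ stays away from $0$
along a maximizing sequence. So the supremum is attained at an admissible pair
$(x,y)$, which depends on $\varepsilon$.

\smallskip\noindent\textbf{Step 3: the maximum is interior.}
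Passing to a subsegment of $[x,y]$ with the same orientation does not increase
$\ell$, because $|\cdot|^2$ is $4$-Lipschitz on $K$ and $1/\varepsilon>4$. By
maximality, it cannot increase $q$. If $x$ or $y$ belonged to $\partial U$,
moving it a distance $t$ along the segment would change $u(x)-v(y)>0$ by $o(t)$
and reduce $r$ by $t$. This would increase $q$. So no maximizing pair has an
endpoint in $\partial U$. If an inner point $z$ of $[x,y]$ belonged to
$\partial U$, then $u(z)=v(z)$ would make $q(x,y)$ a convex combination of
$q(x,z)$ and $q(z,y)$. One of these pairs would then be maximizing, with an
endpoint in $\partial U$. Hence $[x,y]\subset U$.

At $(x,y)$ we have $\chi(\ell)<q\leq C$, so $r\leq C\varepsilon$. By
\eqref{short},
\[
g:=|\nabla v(y)|\to0\quad\text{and}\quad\chi(\ell)\to0
\qquad\text{as }\varepsilon\to0.
\]
For small $\varepsilon$, therefore, $g<1$ and $\ell<1$. In particular
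$r<2\varepsilon$ and $|x|<\sqrt2$. Thus $[x,y]$ lies in the open set
$U\cap B_2(0)$, and all nearby pairs are admissible. Regarding
$\Phi=r(\delta+\chi(\ell))$ as a function of two points, we conclude that
$u(x')-v(y')-\Phi(x',y')$ has a local maximum, equal to $0$, at $(x,y)$.

\smallskip\noindent\textbf{Step 4: the derivative tests.}
The first derivatives give
\[
\nabla v(y)=\Big(\delta+\chi(\ell)+\frac r\varepsilon\chi'(\ell)\Big)\frac{x-y}r,
\qquad \nabla u(x)=\nabla v(y)+2r\chi'(\ell)\,x.
\]
Thus $g=\delta+\chi(\ell)+r\chi'(\ell)/\varepsilon>0$, and so
$\ell^+\leq g^{1/k}$. With $\kappa=2/k$, it follows that
\begin{equation}\label{first}
\delta+\chi(\ell)+\chi'(\ell)+\chi''(\ell)\leq Cg^{1-\kappa},\qquad
|\nabla u(x)-\nabla v(y)|\leq4r\chi'(\ell)\leq
\min\Big\{\frac g2,\,Crg^{1-\kappa}\Big\}.
\end{equation}
In particular both gradients are non-zero, so $u$ is $C^2$ near $x$ and $v$ is
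$C^2$ near $y$.

Let $S(\xi)=A(\xi)^{1/2}$. For the standard basis $e_1,\dots,e_d$, put
\[
a_i=S(\nabla u(x))e_i,\qquad b_i=(1+r)S(\nabla v(y))e_i.
\]
The map $S$ is smooth away from $0$ and homogeneous of degree $(p-2)/2$. So
\eqref{first} gives $|a_i|\leq\omega$ and $|a_i-b_i|\leq r\omega$, where
$\omega=Cg^{(p-2)/2-\kappa}$. Let dots denote derivatives at $t=0$ along
$(x+ta_i,y+tb_i)$. Then $|\dot r|\leq r\omega$ and $|\ddot r|\leq r\omega^2$.
Since $r<2\varepsilon$, also $|\dot\ell|\leq6\omega$ and
$|\ddot\ell|\leq4\omega^2$. The second derivative test and \eqref{first} yield
\[
\nabla^2u(x)a_i\cdot a_i-\nabla^2v(y)b_i\cdot b_i\leq\ddot\Phi
=\ddot r(\delta+\chi)+2\dot r\chi'\dot\ell+r(\chi''\dot\ell^2+\chi'\ddot\ell)
\leq Crg^{1-\kappa}\omega^2.
\]
Summing over $i$, the left side becomes $\Delta_pu(x)-(1+r)^2\Delta_pv(y)$.
Therefore
\[
(1+r)^2f(v(y))-f(u(x))\leq Crg^{p-1-3\kappa}.
\]
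As $0<u(x)-v(y)=r(\delta+\chi(\ell))\leq rg$, we have $f(u(x))\leq f(v(y))+Crg$.
Dividing by $r$, we arrive at
\[
0<2\min_Kf(v)\leq Cg+Cg^{p-1-3\kappa}.
\]
Since $3\kappa<p-1$, the right side tends to $0$ with $\varepsilon$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allp}]
Let $u$, $v$ and $D$ be as in the proof of Theorem~\ref{main}(iii), where
$p>\frac32$ was used only to obtain \eqref{alternative}. We now quote one more
classical fact: a $W^{1,p}$-solution of \eqref{eq} with zero trace on a
relatively open part of a Lipschitz boundary tends to $0$ at every point of that
part \cite{GZ}. Thus $u$ is continuous on $E$, and the set
$\{x\in D:u(x)=v(x)\}$ is closed in $D$. It lies in $\Omega$, because $v>0$ in
$D$. So it is also open, by Proposition~\ref{scp} applied in balls contained in
$\Omega\cap H$. Since $D$ is connected, \eqref{alternative} follows.
\end{proof}

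\section{Some remarks}\label{remarks}

\begin{remark}
We have not assumed that $P_H(\Omega)$ is connected or Lipschitz. In case (ii),
its Dirichlet boundary is written in \cite{AK} as the boundary of
$\sigma(P_H(\Oin))$. This can differ from our $\Gamma_D$ when $\Oin$ touches its
reflection, but it always lies in $E\setminus P_H(\Omega)$. Using it in place of
$\Gamma_D$ can therefore only enlarge $W(P_H(\Omega))$ and lower
$\tau_1(P_H(\Omega))$. So both theorems also hold with that convention.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{scp} applies to any two ordered positive
$C^1$-solutions of $-\Delta_pu=f(u)$, with $f$ positive and locally Lipschitz on
$(0,\infty)$, since these are $C^2$ off their critical sets. The principles in
\cite{DS2,Le} require only one of the two functions to be a solution. We do not
claim that version for $p\leq\frac32$.
\end{remark}

\begin{remark}
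In the results of \cite[Section~4]{AK} on translations and rotations of an
obstacle, the restriction on $p$ comes only from the equality case.
Theorem~\ref{allp} removes it. For the Dirichlet eigenvalue of an eccentric
annulus, strict monotonicity for all $p>1$ was proved earlier, using shape
derivatives, by Anoop, Bobkov and Sasi \cite{ABS}.
\end{remark}

\end{document}
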